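\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathop{{}\mathbb E}\nolimits}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\osc}{osc}

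\begin{document}

\title[Weak Poincar\'e Inequalities via Synchronous Coupling]
{Weak Poincar\'e Inequalities via Synchronous Coupling:\\
A Short Proof for Approximate Stochastic Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies, Lee, Sandhu and Shi showed that a measure on the hypercube or the sphere
inherits a weak Poincar\'e inequality from its stochastic localization at a fixed
time, provided the drift of the localization process has a Lipschitz approximation
with bounded mean-square error. We give a short proof of their theorem, under the
same assumptions and with explicit constants.

We reweight the measure by the positive and negative parts of the test function,
and localize both reweightings with one Brownian motion. Girsanov's theorem and
Gr\"onwall's inequality keep the two processes close, and Cauchy--Schwarz turns
this into a lower bound on the variance that survives localization. The proof uses
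no isoperimetry, log-Sobolev inequality, conductance bound or auxiliary Markov chain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a probability measure $\mu$ on $\Omega$, where $\Omega$ is the sphere
$r\cdot\mathbb S^{n-1}$ or the hypercube $\{\pm1\}^n$ (in which case $r=\sqrt n$).
Stochastic localization (SL) \cite{Eld13} writes $\mu$ as an average of randomly
tilted measures, for which functional inequalities are often easier to prove. To
carry such an inequality back to $\mu$, one needs a test function to keep part of
its variance under the tilt. The usual way to show this is to bound the covariance
of the tilted measures in operator norm along the whole process \cite{CE22,HMRW25}.

Davies, Lee, Sandhu and Shi \cite{DLSS26b} found that much less is needed for a weak
Poincar\'e inequality (WPI): it is enough that the drift of SL be close in mean
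square to a Lipschitz function. Their proof goes through isoperimetry, as does the
later argument of Hou, Liu and Yu \cite{HLY26}. Since the hypothesis compares the
drifts of two SDEs, it is natural to ask:
\begin{center}
\emph{Does the theorem already follow from the elementary stability estimate for such SDEs?}
\end{center}
We show that it does, once the estimate is applied to two reweightings of $\mu$
chosen according to the test function.

\subsection{Main result}
For $y\in\R^n$, let $\mu_y(d\sigma)\propto e^{\an{y,\sigma}}\mu(d\sigma)$ be the
tilted measure and $m(y)=\E_{\mu_y}\sigma$ its magnetization. Given
$\hat m:\R^n\to\R^n$ and a standard Brownian motion $B$, the SL process and the
approximate SL (ASL) process are
\begin{align}
dy_t&=m(y_t)\,dt+dB_t, & y_0&=0, \tag{SL}\label{e:SL}\\
d\hat y_t&=\hat m(\hat y_t)\,dt+dB_t, & \hat y_0&=0. \tag{ASL}\label{e:ASL}
\end{align}
Fix times $0<T_0<T_1$. The three hypotheses are those of \cite{DLSS26b}.

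\begin{assumption}[Magnetization error]\label{a:error}
There is a bounded function $\eta$ with
$\E\norm{m(y_t)-\hat m(y_t)}^2\le\eta(t)^2$ for $0\le t\le T_1$. We write
$E_{T_1}=\frac12\int_0^{T_1}\eta(t)^2\,dt$.
\end{assumption}

\begin{assumption}[Lipschitz drift for ASL]\label{a:lip}
The map $\hat m$ is $L$-Lipschitz in the Euclidean norm.
\end{assumption}

\begin{assumption}[WPI for the localized distribution]\label{a:local}
Outside an event of probability at most $\delta'$, the random measure
$\mu_{y_{T_0}}$ satisfies a $(c,\delta)$-WPI (Definition~\ref{d:wpi}). The dynamics
is Glauber on the hypercube and Langevin on the sphere, where $\mu$ is taken to have
a density.
\end{assumption}

The parameters $c,\delta,\delta'$ may depend on $n$. We prove the following explicit
form of \cite[Theorem 1.4]{DLSS26b}.

\begin{theorem}[WPI from approximate stochastic localization]\label{t:main}
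Suppose that Assumptions~\ref{a:error}, \ref{a:lip} and~\ref{a:local} hold. For
$\ep>0$, set
\begin{equation}\label{e:constants}
K=\frac{4T_0}{T_1(T_1-T_0)}\int_0^{T_1}e^{2Lt}\,dt,
\qquad
C_\ep=\ep^{-(1+K)}\,e^{KE_{T_1}/\ep}.
\end{equation}
Then $\mu$ satisfies a $\bigl(c/C_\ep,\ C_\ep(\delta+\delta')+\ep\bigr)$-WPI. In
particular, it satisfies a
\[
\bigl(c\,e^{-O(1/\ep)},\ e^{O(1/\ep)}(\delta+\delta')+\ep\bigr)\text{-WPI},
\]
with implied constants depending only on $T_0$, $T_1$, $L$ and $E_{T_1}$.
\end{theorem}

\begin{remark*}
The second claim holds because $\log C_\ep\le(1+K+KE_{T_1})/\ep$. Moreover
$K\le 4T_0e^{2LT_1}/(T_1-T_0)$, so for fixed times
$C_\ep\le e^{O((E_{T_1}+1)e^{O(L)}/\ep)}$. This is the dependence on $E_{T_1}$ and
$L$ obtained in \cite{DLSS26b}. That paper also takes $\hat m$ to be bounded, which
we do not need.
\end{remark*}

\subsection{Discussion}
The original proof \cite[\S\S3--4 and Appendix A]{DLSS26b} starts from a log-Sobolev
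inequality for the law of $\hat y_{T_1}$. A greedy matching of large sets, a change
of measure and Gaussian isoperimetry then bound the $s$-conductance of the law of
$y_{T_0}$. Cheeger's inequality converts this into a WPI for Langevin diffusion, a
heat-flow argument passes it to the proximal sampler, and a decomposition theorem
passes it to $\mu$. None of these steps appears below.

The simplest earlier argument we know is that of Hou, Liu and Yu
\cite[\S2]{HLY26}. They present it for the Sherrington--Kirkpatrick (SK) model with
stronger control of the error, but its outline is general. They express the variance
of $\E_{\mu_{y_T}}f$ through quantiles. At each quantile level they discard the
paths with large error or large localized variance, and use Borell's isoperimetric
inequality on Wiener space to find two nearby paths in opposite tails. They then
apply Gr\"onwall's inequality and a comparison lemma for expectations under
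symmetrized KL divergence, and integrate over the level.

We share with \cite{HLY26} the use of Gr\"onwall's inequality and the form of the
intermediate goal (Theorem~\ref{t:variance}). The difference is that we construct
the nearby paths, as the solutions of two SDEs with the same noise. No isoperimetric
theorem is needed to find them. All our estimates are then in expectation, so there
are also no quantiles and no paths to discard.

\subsection{Related work}
Approximate SL was introduced as a sampling algorithm for the SK model in
\cite{EMS22}. The last step of our proof, from conservation of variance to a
functional inequality, is the standard one for localization schemes \cite{CE22}; its
version for weak Poincar\'e inequalities \cite{RW01} is in \cite{HMRW25}.

The individual tools we use are known. The entropy formula for a change of drift
goes back to F\"ollmer \cite{Fol85}; see also \cite{Leh13}. Djellout, Guillin and Wu
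\cite{DGW04} combine it with synchronous coupling and Gr\"onwall's inequality to
prove transport inequalities for diffusions, and Lemma~\ref{l:coupling} is their
argument with an error term. Comparing the localization of $\mu$ with that of a
reweighting underlies entropic stability \cite{CE22}. It is also used, with weight
$f^2$, in \cite{Ope26} (see the account in \cite{DHMR26}). Two localizations are
driven by one Brownian motion in \cite{Eld13,AXY25}. That Gaussian noise converts a
transport bound into a divergence bound is classical \cite{BGL01}, and the idea of
using the noise between $T_1$ and $T_0$ in this problem belongs to \cite{DLSS26b}.
Our contribution is to apply these tools to the positive and negative parts of the
test function, for which Lemma~\ref{l:variance} gives the variance bound directly.

In \cite{DLSS26b}, Theorem~\ref{t:main} is applied to the SK model at $\beta<1/2$,
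using estimates from \cite{DLSS26a}. That deduction needs only the statement of the
theorem, and we do not revisit it or the accompanying warm-start algorithm. Stronger
results for the SK model have since appeared: rapid mixing for $\beta<1/2$
\cite{Wan26} and slightly beyond \cite{BLO26}, WPIs with inverse-polynomial error
for $\beta<1$ \cite{HLY26,DHMR26}, and a spectral gap for $\beta<1$ reported in
\cite{Ope26}.

\subsection{Technical overview and organization of paper}
Definitions and the standard description of the law of SL are in \S\ref{s:prelim}.

In \S\ref{s:overlap}, we split a centered test function as $f=f_+-f_-$ and consider
the probability measures $\nu^\pm=f_\pm\mu/a$, which have the same normalizing
constant $a$. The variance of $f$ remaining at time $T_0$ is bounded below in terms
of the overlap between the SL distributions of $\nu^+$ and $\nu^-$.

In \S\ref{s:wpi}, we bound this overlap. If $\osc(f)=1$, then $a\ge\Var_\mu(f)$ and
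$\nu^\pm\le\mu/a$. The second inequality keeps both SL processes within mean-square
distance $O(1/a)$ of the ASL process at time $T_1$. Going back to $T_0$ adds
Gaussian noise, which produces an overlap of $e^{-O(1/a)}$ and proves the theorem.

Finally, \S\ref{s:rate} contains two remarks on the dependence on $\ep$, which are
not needed for the proof.

\section{Preliminaries}\label{s:prelim}

\subsection{Functional inequalities and overlap}
For a probability measure $\pi$ on $\Omega$, the Dirichlet forms of Glauber dynamics
on the hypercube and of Langevin dynamics on the sphere are, respectively,
\[
\cE_\pi(f,f)=\frac1{2n}\sum_{x}\sum_{i=1}^n
\frac{\pi(x)\pi(x^{\oplus i})}{\pi(x)+\pi(x^{\oplus i})}
\bigl(f(x)-f(x^{\oplus i})\bigr)^2
\qquad\text{and}\qquad
\cE_\pi(f,f)=\int\norm{\nabla f}^2\,d\pi .
\]
Here $x^{\oplus i}$ is the neighbor of $x$ in direction $i$, $0/0=0$, and $\nabla$
is the spherical gradient. Both forms are \emph{concave in $\pi$}. Indeed, the second
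is linear, and $\frac{uv}{u+v}=\min_{s\in[0,1]}\{s^2u+(1-s)^2v\}$ is a minimum of
linear functions of $u,v\ge0$.

\begin{definition}[Weak Poincar\'e inequality]\label{d:wpi}
Write $\osc(f)=\sup f-\inf f$. The measure $\pi$ satisfies a
\emph{$(c,\delta)$-WPI} if every bounded $f$ in the domain of $\cE_\pi$ obeys
\[
\Var_\pi(f)\le\frac1c\,\cE_\pi(f,f)+\delta\osc(f)^2 .
\]
\end{definition}

We measure the overlap of two probability densities on $\R^n$ by their Hellinger
affinity $\Aff(p,q)=\int\sqrt{p(z)q(z)}\,dz$. Completing the square gives
\begin{equation}\label{e:gauss}
\Aff\bigl(\cN(u,s^2I_n),\,\cN(v,s^2I_n)\bigr)=e^{-\norm{u-v}^2/(8s^2)}.
\end{equation}

\subsection{Girsanov's theorem and stochastic localization}
Fix $T>0$, and let $W$ be Wiener measure on $C([0,T],\R^n)$.

\begin{theorem}[{Girsanov, \cite[\S3.5]{KS91}}]\label{t:girsanov}
Let $b:\R^n\to\R^n$ be bounded and Lipschitz, and let $Q_b$ be the law on $[0,T]$ of
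the solution of $dx_t=b(x_t)\,dt+dB_t$, $x_0=0$. Then
\[
\frac{dQ_b}{dW}(x)=\exp\Bigl(\int_0^T\an{b(x_t),dx_t}
-\frac12\int_0^T\norm{b(x_t)}^2\,dt\Bigr).
\]
\end{theorem}

For two such drifts, under $Q_b$ we therefore have
$\log\frac{dQ_b}{dQ_{b'}}=\int_0^T\an{b-b',dB_t}+\frac12\int_0^T\norm{b-b'}^2\,dt$.
Taking expectations,
\begin{equation}\label{e:KL}
\KL(Q_b\|Q_{b'})=\frac12\E_{Q_b}\int_0^T\norm{b(x_t)-b'(x_t)}^2\,dt .
\end{equation}

For any probability measure $\nu$ on $\Omega$, let $m^\nu(y)=\E_{\nu_y}\sigma$. This
map is bounded by $r$, and its Jacobian $\Cov(\nu_y)$ has norm at most $r^2$. Hence
\[
dy^\nu_t=m^\nu(y^\nu_t)\,dt+dB_t,\qquad y^\nu_0=0
\]
has a unique strong solution, as does \eqref{e:ASL} under Assumption~\ref{a:lip}.
\emph{We drive all these processes by the same Brownian motion $B$.} Let $P^\nu$ be
the law of $(y_t^\nu)_{t\le T}$ and $p^\nu_t$ the density of $y^\nu_t$. We omit the
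superscript when $\nu=\mu$. The following facts are standard (see \cite{EM22}), and
we include the short proof.

\begin{lemma}[Law of the SL process]\label{l:law}
Let $\nu$ be a probability measure on $\Omega$.
\begin{enumerate}
\item[(i)] If $d\nu=g\,d\mu$, then $\frac{dP^\nu}{dP}(x)=\E_{\mu_{x_T}}g$. Hence
$p^\nu_T(z)=p_T(z)\E_{\mu_z}g$, and $\E\mu_{y_T}=\mu$.
\item[(ii)] Given $y^\nu_{T_1}=z$, the law of $y^\nu_{T_0}$ is
$k_z:=\cN\bigl(\frac{T_0}{T_1}z,\ \frac{T_0(T_1-T_0)}{T_1}I_n\bigr)$, whatever $\nu$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H^\nu_t=\int e^{\an{x_t,\sigma}-r^2t/2}\,\nu(d\sigma)$. Since $\norm\sigma=r$,
It\^o's formula under $W$ gives $dH^\nu_t=H^\nu_t\an{m^\nu(x_t),dx_t}$, and
$H^\nu_0=1$. So $H^\nu_T$ is the exponential in Theorem~\ref{t:girsanov} for
$b=m^\nu$, that is, $dP^\nu/dW=H^\nu_T$.

For (i), we have $H^\nu_T/H^\mu_T=\E_{\mu_{x_T}}g$. This gives the formula for
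$p_T^\nu$, and integrating it gives $\E[\E_{\mu_{y_T}}g]=\E_\mu g$ for every density
$g$. For (ii), take $T=T_1$. The density $H^\nu_{T_1}$ depends only on the endpoint
of the path. Given the endpoint, the path is thus a Brownian bridge under $P^\nu$, as
it is under $W$, and $k_z$ is the law of that bridge at time $T_0$.
\end{proof}

\section{Localized variance from overlap}\label{s:overlap}

A function has variance under any measure that charges both its positive and its
negative part. Averaging this over the localization gives the following.

\begin{lemma}[Overlap bounds the localized variance]\label{l:variance}
Let $f$ be bounded with $\E_\mu f=0$, and let $f_\pm=\max(\pm f,0)$. Suppose that
$a:=\E_\mu f_+=\E_\mu f_-$ is positive, and let $d\nu^\pm=a^{-1}f_\pm\,d\mu$. Then for
every $T>0$,
\[
\E\Var_{\mu_{y_T}}(f)\ge4a^2\Aff\bigl(p_T^{\nu^+},p_T^{\nu^-}\bigr)^2 .
\]
\end{lemma}

\begin{proof}
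For any probability measure $\pi$,
\[
\Var_\pi(f)\ge(\E_\pi|f|)^2-(\E_\pi f)^2=4\,(\E_\pi f_+)(\E_\pi f_-).
\]
Take $\pi=\mu_z$. By Lemma~\ref{l:law}(i),
$\E_{\mu_z}f_\pm=a\,p_T^{\nu^\pm}(z)/p_T(z)$. Integrating against $p_T$ and using
Cauchy--Schwarz with $\int p_T=1$,
\[
\E\Var_{\mu_{y_T}}(f)\ge4a^2\int\frac{p_T^{\nu^+}p_T^{\nu^-}}{p_T}\,dz
\ge4a^2\Bigl(\int\sqrt{p_T^{\nu^+}p_T^{\nu^-}}\,dz\Bigr)^2. \qedhere
\]
\end{proof}

\section{Weak Poincar\'e inequality from synchronous coupling}\label{s:wpi}

Write $\Lambda=\int_0^{T_1}e^{2Lt}\,dt$ and $\kappa=\frac{T_0}{T_1(T_1-T_0)}$, so
that $K=4\kappa\Lambda$.

\subsection{Coupling with the ASL process}
The ASL process tracks the localization of every measure with bounded density with
respect to $\mu$. This is the only place where Assumptions~\ref{a:error}
and~\ref{a:lip} enter.

\begin{lemma}[ASL tracks every bounded reweighting]\label{l:coupling}
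Suppose that Assumptions~\ref{a:error} and~\ref{a:lip} hold. If $\nu$ is a
probability measure with $d\nu/d\mu\le1/a$, then
\[
\E\norm{y^\nu_{T_1}-\hat y_{T_1}}^2
\le4\Lambda\Bigl(\log\frac1a+\frac{E_{T_1}}a\Bigr).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:law}(i) with $T=T_1$ gives $dP^\nu/dP\le1/a$. We use this twice, first
with \eqref{e:KL} and then with Assumption~\ref{a:error}:
\begin{align}
\frac12\E\int_0^{T_1}\norm{m^\nu(y^\nu_t)-m(y^\nu_t)}^2\,dt
&=\KL(P^\nu\|P)\le\log\frac1a,\notag\\
\frac12\E\int_0^{T_1}\norm{m(y^\nu_t)-\hat m(y^\nu_t)}^2\,dt
&\le\frac1{2a}\E\int_0^{T_1}\norm{m(y_t)-\hat m(y_t)}^2\,dt
\le\frac{E_{T_1}}a.\label{e:error}
\end{align}
Thus $u_t:=m^\nu(y^\nu_t)-\hat m(y^\nu_t)$ satisfies
$\E\int_0^{T_1}\norm{u_t}^2\,dt\le4\bigl(\log\frac1a+\frac{E_{T_1}}a\bigr)$.

The Brownian motion cancels in $D_t:=y^\nu_t-\hat y_t$. So $D_0=0$ and
$\dot D_t=u_t+\hat m(y^\nu_t)-\hat m(\hat y_t)$, whence
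$\norm{\dot D_t}\le\norm{u_t}+L\norm{D_t}$. By Gr\"onwall's inequality and
Cauchy--Schwarz,
\[
\norm{D_{T_1}}^2\le\Bigl(\int_0^{T_1}e^{L(T_1-t)}\norm{u_t}\,dt\Bigr)^2
\le\Lambda\int_0^{T_1}\norm{u_t}^2\,dt .
\]
Taking expectations finishes the proof.
\end{proof}

\subsection{From distance to overlap}
Two SL processes that are close at time $T_1$ have overlapping laws at the earlier
time $T_0$.

\begin{lemma}[Overlap after Gaussian noising]\label{l:noise}
For any probability measures $\nu,\nu'$ on $\Omega$,
\[
\Aff\bigl(p^\nu_{T_0},p^{\nu'}_{T_0}\bigr)
\ge\exp\Bigl(-\frac\kappa8\E\norm{y^\nu_{T_1}-y^{\nu'}_{T_1}}^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $Y=y^\nu_{T_1}$ and $Y'=y^{\nu'}_{T_1}$, and identify each Gaussian in
Lemma~\ref{l:law}(ii) with its density. Then $p^\nu_{T_0}(z)=\E k_Y(z)$ and
$p^{\nu'}_{T_0}(z)=\E k_{Y'}(z)$. By Cauchy--Schwarz, \eqref{e:gauss} and Jensen's
inequality, in that order,
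\[
\int\sqrt{\E k_Y(z)\,\E k_{Y'}(z)}\,dz
\ge\E\int\sqrt{k_Y(z)k_{Y'}(z)}\,dz
=\E e^{-\kappa\norm{Y-Y'}^2/8}
\ge e^{-\kappa\E\norm{Y-Y'}^2/8}. \qedhere
\]
\end{proof}

\subsection{Proof of main theorem}
The three lemmas combine into a statement about localization alone, with no
reference to the dynamics.

\begin{theorem}[Weak conservation of variance]\label{t:variance}
Suppose that Assumptions~\ref{a:error} and~\ref{a:lip} hold, and let $C_\ep$ be as
in \eqref{e:constants}. For every $\ep>0$ and every bounded measurable
$f:\Omega\to\R$,
\[
\Var_\mu(f)\le C_\ep\E\Var_{\mu_{y_{T_0}}}(f)+\ep\osc(f)^2 .
\]
\end{theorem}

\begin{proof}
The claim is trivial for constant $f$, so normalize to $\E_\mu f=0$ and $\osc(f)=1$.
We may also assume $\Var_\mu(f)>\ep$. Let $a$ and $\nu^\pm$ be as in
Lemma~\ref{l:variance}. Since $f$ is centered, $\sup f_++\sup f_-=1$. Therefore
$d\nu^\pm/d\mu\le1/a$, and
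\begin{equation}\label{e:a}
\ep<\Var_\mu(f)=\E_\mu f_+^2+\E_\mu f_-^2\le a\sup f_++a\sup f_-=a .
\end{equation}
Applying Lemma~\ref{l:coupling} to both $\nu^+$ and $\nu^-$,
\[
\E\norm{y^{\nu^+}_{T_1}-y^{\nu^-}_{T_1}}^2
\le2\E\norm{y^{\nu^+}_{T_1}-\hat y_{T_1}}^2+2\E\norm{y^{\nu^-}_{T_1}-\hat y_{T_1}}^2
\le16\Lambda\Bigl(\log\frac1a+\frac{E_{T_1}}a\Bigr).
\]
Lemmas~\ref{l:variance} and~\ref{l:noise} now give
\[
\E\Var_{\mu_{y_{T_0}}}(f)
\ge4a^2\exp\Bigl(-K\Bigl(\log\frac1a+\frac{E_{T_1}}a\Bigr)\Bigr)
=\frac{4a}{C_a}\ge\frac{\Var_\mu(f)}{C_\ep},
\]
where the last step uses \eqref{e:a} and the fact that $s\mapsto C_s$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply the WPI of Assumption~\ref{a:local} when it holds, and bound the variance by
$\osc(f)^2$ when it fails. This gives
\[
\E\Var_{\mu_{y_{T_0}}}(f)
\le\frac1c\E\cE_{\mu_{y_{T_0}}}(f,f)+(\delta+\delta')\osc(f)^2
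\le\frac1c\,\cE_\mu(f,f)+(\delta+\delta')\osc(f)^2 .
\]
The second inequality is Jensen's, since $\cE_\pi(f,f)$ is concave in $\pi$ and
$\E\mu_{y_{T_0}}=\mu$. Substituting into Theorem~\ref{t:variance},
\[
\Var_\mu(f)\le\frac{C_\ep}c\,\cE_\mu(f,f)
+\bigl(C_\ep(\delta+\delta')+\ep\bigr)\osc(f)^2 . \qedhere
\]
\end{proof}

\section{Dependence on the error parameter}\label{s:rate}

The factor $e^{KE_{T_1}/\ep}$ comes entirely from \eqref{e:error}. Some such factor
is unavoidable in Theorem~\ref{t:variance}, but it can be removed when the
magnetization error has lighter tails.

\begin{remark}[The exponent $1/\ep$ in Theorem~\ref{t:variance} is sharp]
Let $n\ge2$, let $\one$ be the all-ones vector, and take
$\mu=(1-\frac1n)\delta_{\one}+\frac1n\delta_{-\one}$ and $\hat m\equiv\one$. Then
$L=0$, and Jensen's inequality gives
$\E\norm{m(y_t)-\one}^2\le\E_\mu\norm{\sigma-\one}^2=4$. So
Assumptions~\ref{a:error} and~\ref{a:lip} hold uniformly in $n$.

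The indicator $f$ of $\{-\one\}$ has $\Var_\mu(f)\ge\frac1{2n}$. On the other hand,
Lemma~\ref{l:law}(i) and \eqref{e:gauss} give
\[
\E\Var_{\mu_{y_{T_0}}}(f)
\le\E\sqrt{\mu_{y_{T_0}}(\one)\,\mu_{y_{T_0}}(-\one)}
\le\Aff\bigl(\cN(T_0\one,T_0I_n),\,\cN(-T_0\one,T_0I_n)\bigr)=e^{-T_0n/2}.
\]
Thus at $\ep=\frac1{4n}$, any constant that can replace $C_\ep$ in
Theorem~\ref{t:variance} is at least $\ep\,e^{T_0/(8\ep)}$.
\end{remark}

\begin{remark}[A polynomial rate from an exponential moment]
For a path $x$, let $Z(x)=\frac12\int_0^{T_1}\norm{m(x_t)-\hat m(x_t)}^2\,dt$, and
suppose that $\E_Pe^{Z/b}\le2$ for some $b>0$. By Jensen's inequality,
\eqref{e:error} can be replaced by
\[
\E_{P^\nu}Z\le b\log\E_{P^\nu}e^{Z/b}\le b\log\frac2a .
\]
With $b\log(2/a)$ in place of $E_{T_1}/a$, the same proofs give
Theorems~\ref{t:main} and~\ref{t:variance} with $C_\ep=2^{Kb}\ep^{-(1+K+Kb)}$. The
observation that tail bounds on the accumulated error lead to polynomial rates is due
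to Hou, Liu and Yu \cite{HLY26}.
\end{remark}

\end{document}
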